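\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\HZ}{\mathrm{H}\Z}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\bKMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\bKM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\bI}{\mathbf{I}}
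\newcommand{\pia}{\pi^{\A^1}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{On the zeroth stable $\A^1$-homotopy group of a relative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananyevskiy identified the zeroth stable $\A^1$-homotopy group of a smooth curve over an infinite perfect field with the first cohomology group of a relative Milnor--Witt $\mathrm{K}$-theory sheaf. We extend this formula to curves over a base. In characteristic zero it holds cdh-locally for every smooth curve over every noetherian base, and Nisnevich-locally for normal crossing degenerations over a regular base. In these cases we also express all the stable homotopy groups of the curve through its closed fibre and its motivic homology. For a regular compactification with regular finite boundary the formula holds over any regular semilocal ring containing a field, and it has an analogue in every relative dimension. We show that the Nisnevich formula fails for some good compactifications in the sense of Suslin and Voevodsky.
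\end{abstract}

\maketitle

\section{Introduction}

The computation of the zeroth Suslin homology of a curve, due to A.~Suslin and V.~Voevodsky, is a statement about families. A \emph{good compactification} of a curve $C_o\to S$ is a normal proper curve $C\to S$ containing $C_o$ such that $D=C-C_o$ has an affine neighborhood.

\begin{theorem}[{\cite[Theorem~3.1]{SV96}}] \label{thm:SV}
For a smooth affine curve $C_o$ with a good compactification over a normal affine scheme $S$ one has $\coh_0^{\mathrm{Sus}}(C_o/S)\cong\Pic(C,D)$.
\end{theorem}

For a smooth $S$-scheme $U$ put
\[
\pia_i(U/S)=\Hom_{\SH(S)}(\SSp[i],\Sigma^\infty U_+).
\]
Over a field, A.~Asok and C.~Haesemeyer \cite{AH11} computed $\pia_0$ for smooth proper varieties, and A.~Ananyevskiy found the counterpart of Theorem~\ref{thm:SV}.

\begin{theorem}[{\cite[Theorem~1.3]{An16}}] \label{thm:An}
If $S$ is the spectrum of an infinite perfect field and $C$ is the smooth compactification of a smooth curve $C_o$, then
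\[
\pia_0(C_o/S)\cong \coh^1_\Nis(C,(\KMW_1\otimes\omega_C)_{C,D})\cong \coh^1_\Zar(C,(\KMW_1\otimes\omega_C)_{C,D}).
\]
\end{theorem}

\noindent The subscript $C,D$ denotes the subsheaf of sections that vanish on $D$. Our aim is to restore the base scheme in this theorem. We call a compactification $C$ \emph{regular} if $C$ is regular and projective over $S$, its closed fibres have pure dimension one, and $D$ is a simple normal crossing divisor. The morphism $C\to S$ need not be smooth, and $D$ may have vertical components.

\begin{theorem} \label{thm:main}
Let $C_o$ be a smooth curve over $S$, let $C$ be a compactification with boundary $D$, and let $\omega$ be a line bundle on $C$ extending $\omega_{C_o/S}$. There is a natural isomorphism
\[
\pia_0(C_o/S)\cong \coh^1_t(C,(\KMW_1\otimes\omega)_{C,D})
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $S$ is regular semilocal over a field, the compactification is regular, $D$ is regular and finite over $S$, and $t=\Nis$.
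\item[(b)] $S$ is regular henselian local over $\Q$, the compactification is regular, and $t=\Nis$.
\item[(c)] $S$ is the spectrum of a henselian valuation ring containing $\Q$, the curve and its compactification are arbitrary, and $t=\cdh$.
\end{enumerate}
Suppose in case (a) that $S$ is the spectrum of a field or that $2$ is invertible on $S$. Then one may also take $t=\Zar$, and there is an exact sequence
\[
\{a\in(\KMW_1\otimes\omega)(\OO_{C,\Sigma})\mid a|_D=0\}\to \widetilde{Z}_0(C_o/S)\xrightarrow{\Theta}\pia_0(C_o/S)\to 0
\]
with $\Theta(\langle 1\rangle_y)=\Sigma^\infty y_+$ for every section $y\colon S\to C_o$.
\end{theorem}

\noindent Here $\Sigma$ consists of the closed points of $D$ and the generic points of the closed fibres, and
\[
\widetilde{Z}_0(C_o/S)=\colim_{Z\subset C_o\text{ finite over }S}\coh^1_Z(C_o,\KMW_1\otimes\omega)
\]
is the group of relative quadratic zero cycles (cf.~\cite{CF14}). Over a perfect field it equals $\bigoplus_x\mathrm{GW}(\kappa(x))$. Thus case (a) contains Theorem~\ref{thm:An} and the presentation that accompanies it in \cite{An16}. Cases (b) and (c) apply to all curves, locally on the base.

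\begin{corollary} \label{cor:sheaf}
Let $C_o$ be any smooth curve over a noetherian $\Q$-scheme $S$, and choose $f\colon C\to S$ and $\omega$ as above. The cdh sheaf associated with $T\mapsto\pia_0((C_o)_T/T)$ is
\[
\mathrm{R}^1f_*(\KMW_1\otimes\omega)_{C,D}.
\]
If $S$ is the spectrum of a Dedekind domain, then a regular compactification exists, and for it the same formula holds on the small Nisnevich site of $S$.
\end{corollary}

The difficulty over a base is that the higher stable stems contribute to $\pia_0$ through higher cohomology groups. In case (a) we show that these groups vanish for all homotopy sheaves. This is false in case (b). For instance, if $D$ is the closed fibre of a curve with split multiplicative reduction, then $\coh^2_\Nis(C,\Z_{C,D})=\Z$. We use instead the following rigidity theorem, in which $\coh_i(C_o/S)$ denotes motivic homology.

\begin{theorem} \label{thm:rigid}
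In cases (b) and (c) let $s$ be the closed point of $S$. There is a long exact sequence
\[
\dots\to\pia_i(C_o/S)\to\pia_i((C_o)_s/s)\oplus\coh_i(C_o/S)\to\coh_i((C_o)_s/s)\to\cdots
\]
with $\coh_i(C_o/S)=\coh_t^{1-i}(C,(\Gm)_{C,D})$. Moreover, $\pia_i(C_o/S)\cong\pia_i((C_o)_s/s)$ for $i\ge 2$, and
\[
\pia_0(C_o/S)\cong \coh_0(C_o/S)\times_{\coh_0((C_o)_s/s)}\pia_0((C_o)_s/s).
\]
In particular, $\pia_0(C_o/S)\cong\Pic(C,D)$ in case (b) if $\kappa(s)$ is algebraically closed.
\end{theorem}

Theorem~\ref{thm:SV} suggests that the Nisnevich formula should hold for every good compactification. It does not, even for open subschemes of $\PP^1_S$.

\begin{theorem} \label{thm:fail}
Let $S=\Spec\kappa[[u]]$ with $\kappa$ algebraically closed of characteristic zero. Let $C$ be a smooth projective curve over $S$, let $D\subset C$ be a reduced divisor finite over $S$, and put $C_o=C-D$. There is an exact sequence
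\[
0\to\Pic(C,D)\to\pia_0(C_o/S)\to\OO(D^{\mathrm{sn}})^*/\OO(D)^*\to 0,
\]
where $D^{\mathrm{sn}}$ is the seminormalization. If $D$ is not seminormal, then neither $\widetilde{Z}_0(C_o/S)$ nor $\coh^1_\Nis(C,(\KMW_1\otimes\omega)_{C,D})$ maps onto $\pia_0(C_o/S)$.
\end{theorem}

\noindent The formula also fails over general affine bases, see Remark~\ref{rem:affine}. On the other hand, case (a) extends to all dimensions and weights.

\begin{theorem} \label{thm:higher}
Let $S$ be regular semilocal over a field. Let $X$ be smooth and projective over $S$ of relative dimension $d$, and let $D\subset X$ be a relative simple normal crossing divisor. Then for every $n\in\Z$
\[
\Hom_{\SH(S)}(\SSp,\Sigma^\infty(X-D)_+\wedge\Gm^{\wedge n})\cong\coh^d_\Nis(X,(\KMW_{d+n}\otimes\omega_{X/S})_{X,D}).
\]
\end{theorem}

We do not treat mixed characteristic, nor cases (b) and (c) in positive characteristic. We also leave open whether the cdh formula holds for all curves over a regular henselian local base of dimension at least two.

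The passage from homotopy to cohomology by duality comes from \cite{AH11,An16}. Our vanishing theorem combines Gabber's effacement argument \cite{CTHK97} with general projections, as in Chow's moving lemma and its version in \cite{Le06}. S.~Schreieder \cite{Sch24} proved a moving lemma of this kind for theories with an action of cycles, on varieties with a smooth projective compactification. Our comparison of motivic cohomology with that of the closed fibre is modelled on the restriction isomorphisms of \cite{SS10,KEW16}; for curves over a discrete valuation ring see also \cite{HHK14}. Rigidity for spectra defined over a field is proved in \cite{AD18}, whereas our curves vary with the base. Theorem~\ref{thm:fail} has the same origin as Ayoub's counterexample to stable connectivity \cite{Ay06}, namely the failure of homotopy invariance for Picard groups of singular schemes.

Section~2 sets up homotopy sheaves over a base. Section~3 contains the vanishing theorem. Section~4 treats motivic cohomology with finite coefficients over a henselian base, and Section~5 passes from there to the sphere spectrum. The results stated above are deduced in Section~6.

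\begin{notation}
The following conventions are in force.
\begin{itemize}
\item $k$ is a prime field. All schemes are quasi-compact and quasi-separated over $k$, and regular schemes are noetherian of finite dimension.
\item Smooth, proper and projective morphisms are separated and finitely presented. A compactification is an open embedding into a proper $S$-scheme.
\item For $D=\bigcup D_i\subset X$ we put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=X$.
\item $A\{n\}=A\wedge\Gm^{\wedge n}$ and $A(n)=A\{n\}[-n]$. The unit $-1$ defines $\rho\colon\SSp\to\SSp\{1\}$.
\item We use localization, proper base change, purity and continuity for $\SH(-)$, see \cite{CD19} and \cite[Appendix~C]{Ho14}. They imply nil-invariance and descent for finite closed covers and abstract blow-ups.
\item Sheaf cohomology is Nisnevich cohomology unless stated otherwise.
\end{itemize}
\end{notation}

\section{Homotopy sheaves over a base}

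In this section we express the homotopy groups of a smooth $S$-scheme through sheaves on its compactification.

\begin{definition}
Let $A\in\SH(k)$. For a vector bundle $E$ on a scheme $Y$ and for a smooth $S$-scheme $U$ define spectra
\begin{align*}
\Gamma(Y,E;A)&=\map_{\SH(Y)}(\SSp,\Th(E)\wedge A_Y),\\
h(U/S;A)&=\map_{\SH(S)}(\SSp,\Sigma^\infty U_+\wedge A_S).
\end{align*}
Both commute with colimits in $A$, and take filtered limits of schemes along affine morphisms to colimits. We have $\pia_i(U/S)=\pi_ih(U/S;\SSp)$, and we put $\coh_i(U/S)=\pi_ih(U/S;\HZ)$.
\end{definition}

\begin{lemma} \label{lm:duality}
Let $X$ be a compactification of $U$ with boundary $D$, and let $E$ be a vector bundle on $X$ extending the tangent bundle $T_{U/S}$. Then, compatibly with base change,
\[
h(U/S;A)\simeq\fib\left[\Gamma(X,E;A)\to\Gamma(D,E;A)\right].
\]
\end{lemma}
\begin{proof}
Write $j\colon U\to X$ and $f\colon X\to S$. Purity gives $\Sigma^\infty U_+\wedge A_S\simeq f_*j_!j^*(\Th(E)\wedge A_X)$. Apply the localization triangle.
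\end{proof}

\begin{definition}
For $t=\Nis$ or $\cdh$ let $\upi_i(A)_n$ be the $t$-sheaf associated with $Y\mapsto\pi_i\Gamma(Y,0;A\{n\})$. We use the small Nisnevich site and the cdh site of finitely presented schemes. Such a \emph{homotopy sheaf} $M$ carries an action of units, so it can be twisted by a line bundle $L$. For a closed embedding $i\colon D\to X$ put
\[
(M\otimes L)_{X,D}=\ker\left[M\otimes L\to i_*(M\otimes L|_D)\right].
\]
\end{definition}

We recall three facts.
\begin{enumerate}
\item One has $M\otimes L\cong M\otimes L^{-1}$, and locally $\mathrm{GL}_r$ acts on $\Th(\OO^r)$ through the determinant \cite[Section~2]{An16}. Hence for $E$ of rank $r$ the sheaf associated with $\pi_{i+r}\Gamma(-,E;A)$ is $\upi_i(A)_r\otimes\det E$.
\item On smooth varieties over a perfect field the cohomology of $M$ is $\A^1$-invariant. The Zariski and Nisnevich cohomology of $M\otimes L$ with supports is computed by the Rost--Schmid complex, whose term of degree $p$ is a sum over points of codimension $p$ \cite[Chapter~5]{Mor12}.
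\item The sphere $\SSp$ is connective for the homotopy $t$-structure, and $\upi_0(\SSp)_n=\KMW_n$ on smooth varieties \cite{Mor12}.
\end{enumerate}
Write $\bKMW$ and $\bKM$ for the zeroth truncations of $\SSp$ and $\HZ$. On other schemes $\KMW_n$ means $\upi_0(\bKMW)_n$. On regular schemes and on valuation rings over $\Q$ this is the extension of Morel's sheaf by continuity, as the next two lemmas show.

\begin{lemma} \label{lm:popescu}
Let $S$ be regular semilocal, let $X$ be regular and projective over $S$, and let $D\subset X$ be a simple normal crossing divisor. Then $(S,X,D)$ is a filtered limit of triples $(S_\alpha,X_\alpha,D_\alpha)$ of the same kind, related by base change, with $S_\alpha$ a semilocal scheme of a smooth $k$-variety. If $S$ is henselian local, the $S_\alpha$ may be taken to be henselizations instead.
\end{lemma}
\begin{proof}
By Popescu's theorem $S$ is a limit of smooth affine $k$-varieties. Semilocalize, or henselize, them at the images of the closed points of $S$.

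Locally $X$ is cut out in $\A^N_S$ by a regular sequence $g_1,\dots,g_c$, and $D_i$ by one further function $t_i$. At a point $x\in X$ the $g_j$ and those $t_i$ that vanish at $x$ are part of a regular system of parameters. Since $k$ is perfect, their differentials are independent in $\Omega_{\A^N_S/k}\otimes\kappa(x)$. Descend all these data to $S_\alpha$. The differentials are independent at the image of $x$, because their images are. So $X_\alpha$ is regular and $D_\alpha$ has simple normal crossings along the image of $X$. This image contains all closed points of $X_\alpha$.
\end{proof}

\begin{lemma} \label{lm:prufer}
A semilocal Pr\"ufer domain $R\supset\Q$, for example a valuation ring, is a filtered colimit of semilocal rings of smooth $\Q$-varieties.
\end{lemma}
\begin{proof}
Let $B\subset R$ be a finitely generated subalgebra. By Hironaka's theorem the blow-up of $\Spec B$ in some nonzero ideal is smooth. This ideal becomes invertible in $R$, so $\Spec R$ maps to the blow-up. As $R$ is semilocal, the map lands in an affine open subset. Hence $R$ is a filtered colimit of smooth algebras, and we semilocalize them.
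\end{proof}

\begin{lemma} \label{lm:snc}
Let $D$ be a simple normal crossing divisor on a regular scheme $X$. Let $E$ be a vector bundle of rank $r$, and put $M^i=\upi_i(A)_r\otimes\det E$. Then the sequence of Nisnevich sheaves
\[
0\to M^i_{X,D}\to M^i_X\to\bigoplus_{|I|=1}M^i_{D_I}\to\bigoplus_{|I|=2}M^i_{D_I}\to\cdots
\]
is exact, and there is a convergent spectral sequence
\[
\coh^p(X,M^i_{X,D})\Rightarrow\pi_{i+r-p}\fib\left[\Gamma(X,E;A)\to\Gamma(D,E;A)\right].
\]
\end{lemma}
\begin{proof}
The fibre is the value at $X$ of a Nisnevich sheaf of spectra $\mathcal F$. By descent for closed covers, $\mathcal F$ is the total fibre of the cube $I\mapsto\Gamma(D_I,E;A)$.

We examine the stalks. By Lemma~\ref{lm:popescu} we may assume that $X$ is the henselization of a smooth $k$-variety at a point, and that $E$ is trivial. A coefficient field $\kappa$ and a system of parameters identify $X$ with the henselization of $\A^N_\kappa$ at the origin, and the $D_i$ with coordinate hyperplanes. The coordinate projections then split the cube in each direction. By induction on the number of components, the complex $\bigoplus_{|I|=\bullet}M^i(D_I)$ has cohomology only in degree zero, and $\pi_{i+r}\mathcal F(X)$ maps isomorphically onto this cohomology. Thus $\pi_{i+r}\mathcal F(X)\to M^i(X)$ is injective, and by the definition of $\mathcal F$ its image is $M^i_{X,D}(X)$.

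This proves exactness and identifies the homotopy sheaves of $\mathcal F$. The spectral sequence is the one for Nisnevich descent.
\end{proof}

\begin{lemma} \label{lm:EM}
Let $C_o,C,D,\omega$ be as in Theorem~\ref{thm:main}, over any base $S$. Let $(A,M)$ be $(\bKMW,\KMW_1)$ or $(\HZ,\Gm)$. Then
\[
\pi_ih(C_o/S;A)\cong\coh_t^{1-i}(C,(M\otimes\omega)_{C,D})
\]
if the compactification is regular and $t=\Nis$, or if $k=\Q$ and $t=\cdh$.
\end{lemma}
\begin{proof}
On smooth varieties $\upi_0(A)_1=M$ and $\upi_i(A)_1=0$ for $i\ne0$. So the first case follows from Lemmas~\ref{lm:duality} and~\ref{lm:snc}.

In the second case consider the cdh sheaf of spectra
\[
\mathcal F(Y)=\fib\left[\Gamma(Y,\omega^{-1};A)\to\Gamma(D\times_CY,\omega^{-1};A)\right][-1].
\]
The spectrum $\Gamma(Y,L;A)[-1]$, for a line bundle $L$, has no positive homotopy groups when $Y$ is smooth. By resolution of singularities and continuity this holds for all $Y$, hence also for $\mathcal F(Y)$. It remains to compute the stalks of $\mathcal F$, which are its values on henselian valuation rings $V$ \cite{GK15}.

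The reduced preimage of $D$ in $\Spec V$ is empty or is $\Spec V/\mathfrak p$ for a prime $\mathfrak p$. By Lemma~\ref{lm:prufer}, $\mathcal F(V)$ is the fibre of the map of groups $M(V)\to M(V/\mathfrak p)$. A section over $V/\mathfrak p$ comes from a smooth affine variety, and a map to such a variety lifts along the henselian pair $(V,\mathfrak p)$. So the map is onto, and $\mathcal F$ is the Eilenberg--Mac\,Lane sheaf of $(M\otimes\omega)_{C,D}$.
\end{proof}

\section{Cohomology of a projective family}

In this section we bound the cohomology of a homotopy sheaf $M$ by the dimension of the closed fibres. In the first two lemmas $Y$ is a smooth irreducible quasi-projective variety of dimension $n$ over an infinite perfect field. We fix closed subsets $Z,F\subset Y$ with $\dim Z+\dim F<n$, and a closed point $x\in Z\cap F$.

\begin{lemma} \label{lm:projection}
After removing from $Y$ a closed subset disjoint from $Z\cup F$, there is a morphism $\pi\colon Y\to\PP^{n-1}$ with the following properties, where $W=\pi^{-1}(\overline{\pi(Z)})$.
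\begin{enumerate}
\item The set $P=\{x\}\cup((W\cap F)-Z)$ is finite.
\item Over a neighborhood of $\pi(P)$, the morphism $\pi|_Z$ is finite and $\pi$ is smooth along $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $Y$ in a projective space, and let $\pi$ be given by a general $n$-tuple $g$ of quadratic forms. Let $G$ be the affine space of all such tuples. A general $g$ has no zero on the closures $\overline Z$ and $\overline F$, since their dimensions are less than $n$. So $\pi$ is defined on both, and it is finite on $\overline Z$.

Call a geometric point $z$ of $\overline Z$ \emph{bad} for $g$ if $z\notin Z$, or if the $1$-jets on $Y$ of the $n$ forms are linearly dependent at $z$. The bad points form a closed subset of $\overline Z$, and $\pi$ is smooth at the other points of $\overline Z$. For general $g$ no point over $x$ is bad.

Consider
\[
J=\{(g,z,y)\in G\times\overline Z\times F\mid z\ne y,\ g(z)\wedge g(y)=0\}.
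\]
For $z\neq y$, the $1$-jet at $z$ and the value at $y$ of a quadratic form can be prescribed independently. Hence the fibre of $J$ over $(z,y)$ is irreducible of codimension $n-1$ in $G$, and $\dim J\le\dim G$. If $z\in Z$, this fibre contains a tuple with independent jets at $z$, because we may take $g(y)=0$. Also $\dim(\overline Z-Z)<\dim Z$. Therefore the triples in $J$ with $z$ bad form a subset of dimension less than $\dim G$.

So for general $g$ there are finitely many pairs $z\ne y$ with $\pi(z)=\pi(y)$, and $z$ is not bad in any of them. This proves (1). It also shows that no bad point lies over $\pi(P)$, which gives (2).
\end{proof}

\begin{lemma} \label{lm:efface}
Let $L$ be a line bundle on $Y$. Every class in $\coh^p_Z(Y,M\otimes L)$ has zero image in $\coh^p_W(Y',M\otimes L)$ for some open $Y'\supset P$.
\end{lemma}
\begin{proof}
Let $V$ be the semilocal scheme of $\PP^{n-1}$ at $\pi(P)$. Let $P'$ be the union of $P$ and the closed points of $Z_V$, and let $Y_1$ be the semilocal scheme of $Y$ at $P'$. Then $Z_V$ is closed in $Y_1$. It suffices to work on $Y_1$, where we trivialize $L$.

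Choose $\lambda\in\OO(Y_1)$ whose values at the points of $P'$ generate the residue fields over the ground field and have distinct minimal polynomials. We also require $d\lambda$ to be nonzero on the fibre of $\pi$ at each closed point of $Z_V$. Then $\phi=(\pi,\lambda)\colon Y_1\to\A^1_V$ is injective on $P'$ and \'etale along $Z_V$. By Nakayama's lemma it restricts to a closed embedding of the finite $V$-scheme $Z_V$. The subscheme $Z_V$ is open in $\phi^{-1}\phi(Z_V)$ and contains all its closed points, so the two coincide. By excision our class comes from $\coh^p_{\phi(Z_V)}(\A^1_V,M)$.

Put $T=\pi(Z_V)$. As $\phi^{-1}(\A^1_T)=W\cap Y_1$, it remains to show that
\[
\coh^p_{\phi(Z_V)}(\A^1_V,M)\to\coh^p_{\A^1_T}(\A^1_V,M)
\]
is zero. Since $\phi(Z_V)$ is closed in $\PP^1_V$, a class in the image extends to a class in $\coh^p_{\PP^1_T}(\PP^1_V,M)$ whose restriction to the section $\infty$ is zero. Homotopy invariance on $\PP^1-\{0\}$ shows that its restriction to the section $1$ is zero. Homotopy invariance on $\A^1$ gives the claim.
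\end{proof}

\begin{theorem} \label{thm:vanishing}
Let $S$ be regular semilocal. Let $Y$ be regular and projective over $S$, with closed fibres of dimension at most $e$. Then $\coh^p(Y,M\otimes L)=0$ for $p>e$, every homotopy sheaf $M$ and every line bundle $L$.
\end{theorem}
\begin{proof}
Fix a class $a$ of degree $p>e$. By Lemma~\ref{lm:popescu} it comes from a projective morphism $Y_0\to S_0$ of smooth quasi-projective $k$-varieties. By semicontinuity we may assume that all fibres have dimension at most $e$. For the image of each closed point of $S$ choose a closed point of $S_0$ in its closure, and let $F$ be the union of the fibres over the chosen points. By properness every neighborhood of $F$ contains the image of $Y$. So it suffices to show that $a$ vanishes near $F$.

Suppose first that the ground field is infinite. We may treat each component of $Y_0$ separately. By the Rost--Schmid complex, $a$ comes from a class supported on a closed subset $Z$ of codimension at least $p$. Suppose that $Z\cap F$ contains a closed point $x$, and apply Lemmas~\ref{lm:projection} and~\ref{lm:efface}. After shrinking $Y_0$ around $F$, the class $a$ comes from a class supported on $W-Y'$. Hence it comes from one supported on a closed subset $Z'\subset W-Y'$ of codimension at least $p$. We have
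\[
Z'\cap F\subset(W\cap F)-P\subset(Z\cap F)-\{x\}.
\]
By noetherian induction we reach a support disjoint from $F$.

If $k$ is finite, apply this argument over its $\Z_\ell$-extension. We find that $a$ vanishes on $Y_{k'}$ for a finite extension $k'/k$ of $\ell$-power degree. The composite of the transfer $\SSp\to\Sigma^\infty\Spec k'_+$ with the projection is an element of $\mathrm{GW}(k)$ of rank $[k':k]$, and it annihilates $a$. The kernel of the rank is nilpotent. Using two primes $\ell$, we conclude that a unit annihilates $a$.
\end{proof}

\section{Motivic cohomology over a henselian base}

In this section $S$ is a henselian local $\Q$-scheme with closed point $s$, and $Y$ is a projective $S$-scheme with $\dim Y_s\le1$. We compare the motivic cohomology of $Y$ with that of $Y_s$.

\begin{notation}
Fix integers $m\geq1$ and $q\ge1$. Put
\[
\Gamma(Y)=\Gamma(Y,0;\HZ/m(q)),\quad \coh^i(Y)=\pi_{-i}\Gamma(Y),\quad \delta_q(Y)=\fib[\Gamma(Y)\to\Gamma(Y_s)].
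\]
\end{notation}

For a field $K$ one has $\coh^q(K)=\KM_q(K)/m$. For $i>q$ the group $\coh^i$ vanishes on regular semilocal schemes, and by Lemma~\ref{lm:prufer} also on semilocal Pr\"ufer domains.

The Beilinson--Lichtenbaum theorem \cite{V11} states that on smooth varieties the cone of $\Gamma(-)\to\mathrm R\Gamma_{\text{\'et}}(-,\mu_m^{\otimes q})$ has cohomology only in degrees greater than $q$. Both sides satisfy descent for abstract blow-ups and continuity. So by resolution of singularities the statement holds for all $\Q$-schemes.

\begin{lemma} \label{lm:delta}
The group $\pi_{-i}\delta_q(Y)$ is zero for $i\le q+1$, and is isomorphic to $\coh^i(Y)$ for $i\ge q+2$.
\end{lemma}
\begin{proof}
Put $F=(Y_s)_{\mathrm{red}}$. By the comparison just recalled and \'etale proper base change, $\coh^i(Y)\to\coh^i(F)$ is bijective for $i\le q$ and injective for $i=q+1$. We must show that it is onto for $i=q+1$, and that $\coh^i(F)=0$ for $i\ge q+2$.

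Let $B$ be the singular locus of $F$, and let $F_B$ be the semilocal scheme of $F$ at $B$ and the generic points. Let $\widetilde F_B$ be its normalization and $\widetilde B$ the reduced preimage of $B$. There is an exact sequence
\[
\coh^{i-1}(\widetilde F_B)\oplus\coh^{i-1}(B)\to\coh^{i-1}(\widetilde B)\to\coh^i(F_B)\to\coh^i(\widetilde F_B)\oplus\coh^i(B).
\]
The values at $\widetilde B$ of a unit on $\widetilde F_B$ can be prescribed arbitrarily. Since $q\ge1$, the map $\coh^q(\widetilde F_B)\to\coh^q(\widetilde B)$ is therefore onto. Hence $\coh^i(F_B)=0$ for $i>q$.

It follows that for $i>q$ the group $\coh^i(F)$ is generated by the groups
\[
\coh^i_x(F)=\coh^{i-2}(\kappa(x),\Z/m(q-1)),
\]
where $x$ runs over the regular points of codimension one. These vanish for $i\ge q+2$. For $i=q+1$ they are generated by the boundaries $\partial\{\bar v,\bar a_2,\dots,\bar a_q\}$, where $\bar v$ is a uniformizer of $\OO_{F,x}$ and the $\bar a_j$ are units.

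Lift these elements to $v,a_j\in\OO_{Y,x}$. Since $S$ is henselian, $T=\Spec\OO_{Y,x}/(v)$ is finite over $S$. So $T$ is closed in $Y$ and meets $F$ only in $x$. The class
\[
\partial\{v,a_2,\dots,a_q\}\in\coh^{q+1}_T(\Spec\OO_{Y,x})=\coh^{q+1}_T(Y)
\]
lifts the given generator.
\end{proof}

\begin{lemma} \label{lm:delta_regular}
If $S$ and $Y$ are regular, then $\delta_q(Y)=0$.
\end{lemma}
\begin{proof}
The cohomology sheaves of $\Z/m(q)$ on $Y$ are homotopy sheaves and vanish in degrees above $q$. By Theorem~\ref{thm:vanishing}, $\coh^i(Y)=0$ for $i\ge q+2$. Apply Lemma~\ref{lm:delta}.
\end{proof}

\begin{theorem} \label{thm:delta_valuation}
If $S=\Spec V$ for a henselian valuation ring $V$ of finite rank, then $\delta_q(Y)=0$ for every $Y$.
\end{theorem}
\begin{proof}
We argue by induction on the rank, the case of a field being trivial. We use that a $V$-torsion-free projective scheme is flat and finitely presented, and that its fibres have the same dimension.

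\emph{Reduction to an integral scheme.} Let $j\colon\Spec K\to S$ be the generic point and $S'$ its reduced complement. By induction $\delta_q(Y_{S'})=0$. Localization and proper base change then give
\[
\delta_q(Y)\simeq\map_{\SH(S)}(\SSp,j_!g_*g^*\HZ/m(q)),\qquad g\colon Y_K\to\Spec K.
\]
So $\delta_q(Y)$ depends only on $Y_K$, and satisfies descent for abstract blow-ups of $Y_K$. Every projective $K$-scheme has a flat projective model. Using the normalization square, we may thus assume that $Y$ is integral and flat and that $Y_K$ is regular.

Fix $i\ge q+2$ and $a\in\coh^i(Y)$. By Lemma~\ref{lm:delta} it suffices to show that $a=0$. An integral projective birational model $Y'\to Y$ has the same generic fibre as $Y$. So the same lemma gives $\coh^i(Y)\cong\coh^i(Y')$.

\emph{Reduction to a locally trivial class.} The limit of the models $Y'$ is a Riemann--Zariski space. It is quasi-compact, and its local rings are valuation rings, on which $a$ vanishes. After replacing $Y$ by some $Y'$ we may therefore assume that $a$ vanishes on every local scheme $Y_x=\Spec\OO_{Y,x}$. If $\dim Y_K=0$, then $Y$ is finite over $S$ and local, and we are done.

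Suppose that $\dim Y_K=1$. The normalization $\widetilde Y$ is a limit of finite birational models, so it suffices to show that $a$ vanishes on $\widetilde Y$. A tilde will denote preimages in $\widetilde Y$.

\emph{Vanishing on the normalization.} Two sections of a power of an ample line bundle without common zeros on $Y_s$ define a finite surjection $Y\to\PP^1_S$. Let $Y_\eta$ be the preimage of the local scheme of $\PP^1_S$ at the generic point of $\PP^1_s$. Then $Y_\eta$ is the limit of the schemes $Y-Z$, with $Z$ closed and finite over $S$.

The ring of $\widetilde Y_\eta$ is the integral closure of the Gauss valuation ring in a finite extension. It is therefore a Pr\"ufer domain with finitely many primes. The same holds for its localization $\widetilde Y_\eta\cap\widetilde Y_x$. Consequently
\[
\coh^i(\widetilde Y_\eta)=0,\qquad\coh^{i-1}(\widetilde Y_\eta\cap\widetilde Y_x)=0.
\]
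By the first equality, $a$ comes from some $b\in\coh^i_{\widetilde Z}(\widetilde Y)$ with $Z$ finite over $S$. Since $S$ is henselian, $Z$ is the disjoint union of the local schemes $Z\cap Y_x$ for $x\in Z_s$. So $b=\sum b_x$ with $b_x\in\coh^i_{\widetilde Z}(\widetilde Y_x)$.

The image of $b_x$ in $\coh^i(\widetilde Y_x)$ is the restriction of $a$, which is zero. By the second equality, $b_x$ dies in $\coh^i_{\widetilde Z'}(\widetilde Y_x)$ for a larger $Z'$ finite over $S$. The set $Z'\cap Y_x$ is a connected component of $Z'$, hence is closed in $Y$. By excision $b_x$ dies in the cohomology of $\widetilde Y$ with support over this set. Thus $a$ vanishes on $\widetilde Y$.
\end{proof}

\section{Restriction to the closed fibre}

In this section $C_o\to S$ is as in case (b) or (c) of Theorem~\ref{thm:main}. We study the functor
\[
\Delta(A)=\fib\left[h(C_o/S;A)\to h((C_o)_s/s;A)\right],\qquad A\in\SH(\Q),
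\]
which is exact and commutes with colimits.

To prove that $\Delta(A)=0$ we may assume that the residue fields of $S$ have bounded transcendence degree over $\Q$. In case (b) this follows from Lemma~\ref{lm:popescu}. In case (c), intersect the valuation ring with the relatively algebraically closed subfields of finite transcendence degree of its fraction field. The resulting valuation rings are henselian and of finite rank, and the curve descends to one of them. We make this assumption in the three lemmas below.

\begin{lemma} \label{lm:finite_coeff}
$\Delta(\HZ/m(q))=0$ for all $m\ge1$ and $q\ge0$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lm:duality} and the Thom isomorphism. In case (b) they identify this spectrum with the total fibre of the cube $I\mapsto\delta_{q+1}(D_I)[2]$. It vanishes by Lemma~\ref{lm:delta_regular}.

In case (c) the Mayer--Vietoris triangle reduces us to a closed subscheme $C_o\subset\A^N_S$. Its closure $Y\subset\PP^N_S$ is flat, so its fibres have dimension at most one. The spectrum is the fibre of $\delta_{q+1}(Y)[2]\to\delta_{q+1}(Y-C_o)[2]$. It vanishes by Theorem~\ref{thm:delta_valuation}.
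\end{proof}

\begin{lemma} \label{lm:real}
If $\rho$ acts invertibly on $A$, then $\Delta(A)=0$.
\end{lemma}
\begin{proof}
This holds for any smooth scheme over a henselian local base $S=\Spec R$. By continuity we may take $R$ noetherian. Bachmann's theorem \cite{Ba18} identifies $\SH(S)[\rho^{-1}]$ with sheaves of spectra on the real spectrum $\Sper R$, compatibly with pullback. This space has finite dimension. So it suffices to show that restriction to $\Sper\kappa(s)$ preserves the cohomology of abelian sheaves.

The elements of $1+\mathfrak m_R$ are squares, so $\mathfrak m_R$ is convex for every point of $\Sper R$. Hence every point specializes to a point of $\Sper\kappa(s)$, and $\Sper\kappa(s)$ is the subspace of closed points. The cohomology of a normal spectral space, such as $\Sper R$, is computed on this subspace \cite{CC83}.
\end{proof}

\begin{lemma} \label{lm:bounded}
There is an integer $c$ with the following property. Suppose that $\upi_i(A)_1(K)=0$ for all $i\le N$ and all fields $K$ of transcendence degree at most $c$ over $\Q$. Then $\pi_j\Delta(A)=0$ for $j<N-c$.
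\end{lemma}
\begin{proof}
Cover $C_o$ by finitely many affine open subschemes with trivial tangent bundle. Then $\Delta(A)$ is a finite colimit of the corresponding spectra for their intersections. So we may assume that $C_o$ is affine with trivial tangent bundle. Choose a projective compactification, and let $c$ bound the transcendence degrees of its residue fields. By Lemma~\ref{lm:duality} it suffices to prove that $\pi_j\Gamma(Y,\OO;A)=0$ for $j\le N+1-c$ whenever the residue fields of $Y$ have transcendence degree at most $c$.

By noetherian approximation, $Y_{\mathrm{red}}$ is a limit of $\Q$-schemes of finite type which it dominates. These have dimension at most $c$. For $Y$ of finite type and dimension $e\le c$ we prove the vanishing for $j\le N+1-e$, by induction on $e$. For smooth $Y$ it follows from Nisnevich descent, since sections of homotopy sheaves are determined at generic points. In general use the blow-up square of a resolution of singularities, whose centre and exceptional locus have dimension less than $e$.
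\end{proof}

We need the following results on the slice tower $f_\bullet$ in $\SH(\Q)$.

\begin{theorem} \label{thm:slices}
\begin{enumerate}
\item One has $s_0\SSp=\HZ$. For $q\ge1$ the slice $s_q\SSp$ is a finite sum of spectra $\HZ/m(q)[j]$ with $m\ge1$ \cite{Le14}, \cite[Theorem~2.12]{RSO19}.
\item One has $\SSp_\Q=\mathrm H\Q\oplus\SSp_\Q^-$, and $\rho$ is invertible on $\SSp_\Q^-$ \cite[Section~16.2]{CD19}.
\item Let $B$ be connective, let $\ell$ be a prime, and put $E=B/\ell\wedge\Cone(\rho)$. Given $N$ and $c$, for all sufficiently large $q$ one has $\upi_i(f_qE)_1(K)=0$ for all $i\le N$ and all fields $K$ of transcendence degree at most $c$.
\end{enumerate}
\end{theorem}

\noindent The last statement is Levine's convergence theorem \cite{Le13}, in the form given in \cite[Section~5]{BEO20} for fields of finite virtual cohomological dimension.

\begin{theorem} \label{thm:Delta}
The maps $\Delta(\SSp)\to\Delta(\HZ)$ and $\Delta(\SSp)\to\Delta(\bKMW)$ are equivalences.
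\end{theorem}
\begin{proof}
Let $A=f_1\SSp$ be the fibre of $\SSp\to\HZ$. It is connective, because $\bKMW\to\bKM$ is onto. For a prime $\ell$ and $n\ge0$ put $E=A\{n\}/\ell\wedge\Cone(\rho)$. This spectrum is effective. By Theorem~\ref{thm:slices}(1) and Lemma~\ref{lm:finite_coeff}, the functor $\Delta$ kills all its slices. So $\Delta(E)\simeq\Delta(f_qE)$ for all $q$. Theorem~\ref{thm:slices}(3) and Lemma~\ref{lm:bounded} now give $\Delta(E)=0$.

Thus $\rho\colon\Delta(A\{n\}/\ell)\to\Delta(A\{n+1\}/\ell)$ is an equivalence for $n\ge0$. Passing to the colimit and using Lemma~\ref{lm:real}, we obtain
\[
\Delta(A)/\ell\simeq\Delta((A/\ell)[\rho^{-1}])=0.
\]
Hence $\Delta(A)\simeq\Delta(A_\Q)=\Delta(\SSp_\Q^-)$, which vanishes by the same lemma. This proves the first claim.

Since $\Z(1)=\Gm[-1]$, the map $\HZ\to\bKM$ is an isomorphism on all the sheaves $\upi_i(-)_1$. By Lemma~\ref{lm:bounded} it induces an equivalence on $\Delta$. So for the second claim it remains to show that $\Delta(\bI)=0$, where $\bI$ is the fibre of $\bKMW\to\bKM$.

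The homotopy module $\bI$ has $\upi_0(\bI)_n=I^{n+1}$, a power of the fundamental ideal of the Witt sheaf. Milnor's conjecture on quadratic forms \cite{OVV07} and the Beilinson--Lichtenbaum theorem give cofibre sequences
\begin{gather*}
\bI\{j+1\}\to\bI\{j\}\to\mathbf k^{\mathrm M}\{j+1\},\\
\HZ/2(j)[j+1]\xrightarrow{\ \tau\ }\HZ/2(j+1)[j+1]\to\mathbf k^{\mathrm M}\{j+1\},
\end{gather*}
where $\mathbf k^{\mathrm M}$ is the homotopy module $\KM_*/2$. By Lemma~\ref{lm:finite_coeff}, $\Delta(\bI)\simeq\Delta(\bI\{j\})$ for all $j\ge0$.

If $K$ has transcendence degree at most $c$, then $I^n(K(\sqrt{-1}))=0$ for $n>c+2$. In this range multiplication by $2$ is a bijection $I^n(K)\to I^{n+1}(K)$ \cite[Corollary~35.27]{EKM08}. Up to sign this is the action of $\rho$. So for large $j$ the map $\bI\{j\}\to\bI[\rho^{-1}]$ is an isomorphism on $\upi_i(-)_1(K)$ for all $i$ and all such $K$. Lemmas~\ref{lm:bounded} and~\ref{lm:real} give $\Delta(\bI\{j\})=0$.
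\end{proof}

\section{The zeroth stable homotopy group}

In this section we prove the results of the introduction. All the isomorphisms with Milnor--Witt cohomology are induced by the truncation map $\SSp\to\bKMW$.

\begin{theorem} \label{thm:general}
Let $S$ be regular semilocal, let $X$ be regular and projective over $S$, and let $D\subset X$ be a simple normal crossing divisor. Assume that
\begin{itemize}
\item $U=X-D$ is smooth over $S$, and $T_{U/S}$ extends to a vector bundle $E$ of rank $d$ on $X$;
\item the nonempty closed fibres of every $D_I$ have dimension at most $d-|I|$.
\end{itemize}
Then for all $n\in\Z$
\[
\pi_0h(U/S;\SSp\{n\})\cong\coh^d(X,(\KMW_{d+n}\otimes\det E)_{X,D}).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:snc} to $A=\SSp\{n\}$. The resolution and Theorem~\ref{thm:vanishing} give $\coh^p(X,M^i_{X,D})=0$ for $p>d$. Also $M^i=0$ for $i<0$. So in the spectral sequence the only possibly nonzero term with $i+d-p=0$ is $\coh^d(X,M^0_{X,D})$, and no differential enters or leaves it. Conclude by Lemma~\ref{lm:duality}.
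\end{proof}

\noindent Theorem~\ref{thm:higher} is the case $E=T_{X/S}$.

\begin{lemma} \label{lm:symbols}
Let $T$ be a connected regular semilocal scheme. If $T$ is the spectrum of a field or $2$ is invertible on $T$, then $\KMW_1(T)$ is generated by the symbols $[a]$ with $a\in\OO(T)^*$.
\end{lemma}
\begin{proof}
For fields see \cite[Lemma~3.6]{Mor12}. In the other case we may assume that $T$ is essentially smooth over $k$, with function field $K$. Then $\KMW_1(T)$ embeds in $\KMW_1(K)=K^*\times_{I/I^2}I(K)$, where $[a]=(a,\langle a\rangle-1)$. A section over $T$ is a pair $(v,b)$ with $v$ a unit and $b$ a section of the Witt sheaf.

Witt groups are represented in $\SH(k)$ \cite{Hor05}. So Theorem~\ref{thm:vanishing} with $e=0$ shows that $b$ comes from a form over $T$. This form is diagonalizable and has even rank, whence $b=\sum\pm(\langle a_i\rangle-1)$ for some units $a_i$. After subtracting $\sum\pm[a_i]$ we may assume that $b=0$. Then $v$ is a square in $K$, and $(v,0)=[v]$.
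\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) is Theorem~\ref{thm:general} with $E=\omega^{-1}$.

In cases (b) and (c), let $\SSp_{\ge1}$ be the fibre of $\SSp\to\bKMW$. Theorem~\ref{thm:Delta} gives
\[
h(C_o/S;\SSp_{\ge1})\simeq h((C_o)_s/s;\SSp_{\ge1}).
\]
By Morel's connectivity theorem over the field $\kappa(s)$, the right-hand side has no homotopy groups in degrees $\le0$. Hence $\pia_0(C_o/S)\cong\pi_0h(C_o/S;\bKMW)$, and Lemma~\ref{lm:EM} identifies the latter group.

It remains to prove the supplement to (a). Put $M=\KMW_1\otimes\omega$. Units lift along surjections of semilocal rings. So by Lemma~\ref{lm:symbols} the sequence
\[
0\to M_{C,D}\to M_C\to M_D\to0
\]
is exact in the Zariski topology, and on sections over $C_\Sigma=\Spec\OO_{C,\Sigma}$. Zariski and Nisnevich cohomology agree for $M_C$ and $M_D$, hence also for $M_{C,D}$. Moreover, Theorem~\ref{thm:vanishing} gives $\coh^1(C_\Sigma,M)=0$, hence $\coh^1(C_\Sigma,M_{C,D})=0$.

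The closed subsets of $C$ that miss $\Sigma$ are exactly the closed subsets of $C_o$ that are finite over $S$. The required sequence is the colimit of the long exact sequences of cohomology with these supports.

Finally, let $y$ be a section of $g\colon C_o\to S$. The cycle $\langle1\rangle_y$ corresponds under purity to the identity of $y^!g^!\SSp=\SSp$. Forgetting the support is the counit $g_!y_!y^!g^!\SSp\to g_!g^!\SSp=\Sigma^\infty(C_o)_+$, which is $\Sigma^\infty y_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sheaf}]
A compactification exists by Nagata's theorem, and $\omega_{C_o/S}$ extends to it after a blow-up in the boundary. By Lemma~\ref{lm:EM}, truncation induces a morphism between the two sheaves. It is an isomorphism on stalks by case (c).

A Dedekind domain containing $\Q$ is excellent. Resolution of surfaces gives a regular proper flat model with simple normal crossing boundary, and such a model is projective. For it the stalks are covered by case (b).
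\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Theorem~\ref{thm:Delta}, the spectra $h(-;\SSp)$ and $h(-;\HZ)$ of $C_o/S$ and $(C_o)_s/s$ form a cartesian square. This gives the long exact sequence. Lemma~\ref{lm:EM} computes motivic homology and shows that it vanishes in degrees $i\ge2$. The isomorphisms for $i\ge 2$ follow.

For the fibre product formula we need $\coh_1(C_o/S)\to\coh_1((C_o)_s/s)$ to be onto. The target is the sum of the groups $\OO(F)^*$ over the proper connected components $F$ of $(C_o)_s$. Such an $F$ is open and closed in $C_s$. Since $S$ is henselian, $F$ lifts to an open and closed subscheme $C'\subset C$. It misses $D$, so it is smooth and proper over $S$. The ring $\OO(C')$ is finite \'etale over $S$ with reduction $\OO(F)$, and therefore units lift.

If $\kappa(s)$ is algebraically closed, then $\pia_0((C_o)_s/s)\cong\coh_0((C_o)_s/s)$ by \cite[Corollary~1.4]{An16}. In case (b) we have $\coh_0(C_o/S)=\coh^1(C,(\Gm)_{C,D})=\Pic(C,D)$, which gives the last claim.
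\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Blow up closed points over $D$ to obtain a regular compactification $(C',D')$ of $C_o$. By Theorem~\ref{thm:rigid}, $\pia_0(C_o/S)\cong\Pic(C',D')$.

A line bundle on $C'$ that is trivial on $D'$ has degree zero on all exceptional curves, so it descends to $C$. Conversely, $\Pic(D)=0$ because $D$ is semilocal. Thus pullback gives a map between the exact sequences
\begin{gather*}
\OO(C)^*\to\OO(D)^*\to\Pic(C,D)\to\Pic(C)\to0,\\
\OO(C)^*\to\OO(D')^*\to\Pic(C',D')\to\Pic(C)\to0.
\end{gather*}
The curve $D'$ is nodal, and its fibres over the closed points of $D$ are proper and connected. So a function on $D'$ is a function on the normalization of $D$ that takes a single value over each closed point of $D$. That is, $\OO(D')=\OO(D^{\mathrm{sn}})$. The exact sequence follows.

The two groups in the last assertion map to $\pia_0(C_o/S)\cong\coh^1(C',(\KMW_1\otimes\omega)_{C',D'})$ by pullback. Under the identification with $\Pic(C',D')$ both maps factor through $\Pic(C,D)$. This is a proper subgroup if $D\ne D^{\mathrm{sn}}$.
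\end{proof}

\begin{remark}
For $C=\PP^1_S$ and $D=\{x^2=u^3\}$, the quotient in Theorem~\ref{thm:fail} is the additive group of $\kappa$.
\end{remark}

\begin{remark} \label{rem:affine}
The semilocal base in case (a) cannot be replaced by an affine one. Take $S=\mathrm{SL}_2$ over $\mathbb C$ and $(C,D)=(\PP^1_S,\infty)$. Since $\mathrm{SL}_2\simeq\mathrm S^1\wedge\Gm^{\wedge2}$, Lemma~\ref{lm:EM} shows that the cohomology group is $\mathrm{GW}(\mathbb C)=\Z$. On the other hand, $\pia_0(\A^1_S/S)=\Z\oplus\pi_{3,2}(\SSp_{\mathbb C})$. The second summand contains the Hopf map $\nu$, whose complex realization is nonzero.
\end{remark}

\end{document}
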